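\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{{\rm H}}
\def\xb{\overline{X}}

\begin{document}

\title[Spectrum of almost extremal hypersurfaces]{A short proof that almost extremal hypersurfaces carry the spectrum of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aubry and Grosjean: if a closed Euclidean hypersurface almost realises equality in the Reilly or the Hasanis-Koutroufiotis inequality, then the eigenvalues of the extremal sphere almost belong to its spectrum, with at least their multiplicities. The proof applies twice a single comparison between the Laplacian of the hypersurface and that of the sphere. It needs only a pinching of the moment of inertia, and gives the optimal rate $\sqrt\varepsilon$ under that assumption.
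\end{abstract}

\maketitle

\section{Introduction}

Let $n\geqslant2$ and let $X:M^n\to\R^{n+1}$ be an immersion of a closed, connected manifold. We write $\H$ for the mean curvature (the average of the principal curvatures), $r_M$ for the radius of the smallest ball containing $X(M)$, and $0=\lambda_0^M<\lambda_1^M\leqslant\cdots$ for the eigenvalues of the Laplacian $\Delta$ of $M$. Integrals and $L^p$ norms, on $M$ as well as on the unit sphere $\S^n$, refer to the Riemannian measure normalised to have mass $1$. The centre of mass of $M$ is thus $\xb=\int_MX$.

The inequalities of Hasanis-Koutroufiotis \cite{HK} and of Reilly \cite{Re} read
\begin{equation}\label{ineq}
r_M\|\H\|_2\geqslant1,\qquad\qquad\lambda_1^M\leqslant n\|\H\|_2^2 .
\end{equation}
In each of them, equality forces $M$ to be the sphere $S_M=\xb+\|\H\|_2^{-1}\S^n$. The distinct eigenvalues of $\S^n$ are $\mu_k=k(n+k-1)$, $k\geqslant0$, and those of $S_M$ are $\mu_k^{S_M}=\mu_k\|\H\|_2^2$. Let $m_k$ be their multiplicity. Our purpose is to give a simple proof of the following result.

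\begin{theorem}[Aubry-Grosjean {\cite[Theorem 1.1]{AG}}]\label{main}
There is a positive function $\tau=\tau(\varepsilon|n)$, tending to $0$ with $\varepsilon$, with the following property. Suppose that $r_M\|\H\|_2\leqslant1+\varepsilon$ or that $n\|\H\|_2^2/\lambda_1^M\leqslant1+\varepsilon$. Then for every $k\leqslant1/\tau$, at least $m_k$ eigenvalues of $M$, counted with multiplicity, lie in $[(1-\tau)\mu_k^{S_M},(1+\tau)\mu_k^{S_M}]$.
\end{theorem}

As in \cite{AG}, let $(P_{p,\varepsilon})$ denote the pinching $\|\H\|_p\|X-\xb\|_2\leqslant1+\varepsilon$. Either assumption of Theorem \ref{main} implies $(P_{2,\varepsilon})$, and this weaker condition is all that we use.

\begin{theorem}\label{quant}
There is a constant $C_0=C_0(n)\geqslant1$ with the following property. Suppose that $M$ satisfies $(P_{2,\varepsilon})$ for some $\varepsilon>0$, and let $k\geqslant1$ be such that
$$\theta:=C_0\,k^{n+8}\sqrt\varepsilon\leqslant1 .$$
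Then at least $m_k$ eigenvalues of $M$, counted with multiplicity, lie in $[(1-\theta)\mu_k^{S_M},(1+\theta)\mu_k^{S_M}]$.
\end{theorem}

This gives Theorem \ref{main} with $\tau=(C_0\sqrt\varepsilon)^{1/(n+9)}$. The power of $\varepsilon$ in Theorem \ref{quant} is optimal. We have not tried to optimise the power of $k$.
\medskip

The stability of the inequalities \eqref{ineq} was studied by Colbois and Grosjean \cite{CG} and by Roth \cite{Ro} under curvature bounds. Aubry, Grosjean and Roth \cite{AGR} obtained the spectral conclusion under $(P_{p,\varepsilon})$ with $p>2$ and an additional integral bound on $\H$, which was removed in \cite{AG}. The proof in \cite{AG} shows that $M$ concentrates near $S_M$, with a separate argument for each pinching. It then multiplies the harmonic polynomials by a cut-off whose width shrinks with $\varepsilon$, estimates their $L^2$ norms by induction on the degree, and estimates their Laplacians term by term. For fixed $k$ the resulting error is of order $\varepsilon^{1/16}$. The estimates also cover $(P_{p,\varepsilon})$ for $p>2$, with constants that blow up as $p\to2$.

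We keep from \cite{AGR,AG} the plan of turning spherical harmonics into approximate eigenfunctions, the elementary facts of Section \ref{prel}, and the standard count of eigenvalues at the end. The estimates are replaced by the following argument, where $\xb=0$ and $\|\H\|_2=1$. One integration by parts shows that $X$ is $L^2$-close to the unit normal $\nu$, and $\H$ to $1$. Now $M$ at $X$ and $\S^n$ at $\nu$ have the \emph{same} tangent space. By the chain rule, every equation $\Delta^{\S^n}F=G$ therefore holds approximately on $M$. For a spherical harmonic $f$ of norm $1$, we apply this to
$$\Delta^{\S^n}f=\mu_kf\qquad\text{and}\qquad\Delta^{\S^n}u=f^2-1 .$$
The first equation gives an approximate eigenfunction on $M$. The second, integrated over $M$, shows that its norm is close to $1$. No induction and no shrinking cut-off are needed.

Two ingredients have antecedents that should be mentioned. Hsiung's formula with a weight is a known tool (see for instance \cite[Proposition 2]{KM}), and Grosjean, Lemenant and Mougenot \cite{GLM} use it to show that $|X|$ is constant when a varifold realises equality in Reilly's inequality. Comparing two measures by solving a Poisson equation is the basic device of Stein's method \cite{St}. Here it gives directly a form of the equidistribution of $M$ along $S_M$, which in \cite{AGR,AG2} is deduced from the estimates on harmonic polynomials.
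\medskip

Section \ref{prel} recalls Hsiung's formula and reduces the two pinchings to $(P_{2,\varepsilon})$. Section \ref{conc} contains the concentration estimate and Section \ref{comp} the comparison of the Laplacians. Both theorems are proved in Section \ref{proof}. Section \ref{ex}, which the proofs do not use, shows that the rate is optimal. The letter $C$ stands for positive constants that depend only on $n$ and may differ from one occurrence to the next.

\section{Basic formulae and geometric inequalities}\label{prel}

At each point of $M$ we choose the unit normal $\nu$ so that $\Delta X=n\H\nu$ with $\H\geqslant0$, making any Borel choice where $\H=0$. We never differentiate $\nu$, so $M$ need not be orientable. Let $F$ be a smooth function on $\R^{n+1}$, with Euclidean derivatives $D^jF$, and let $(e_i)$ be an orthonormal basis of the tangent space $\nu^\perp$. The chain rule gives
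\begin{equation}\label{chain}
\Delta(F\circ X)=n\H\,DF_X(\nu)-\sum_{i=1}^nD^2F_X(e_i,e_i).
\end{equation}
The case $F(x)=|x|^2$ is Hsiung's formula, which we also record in integrated form:
\begin{equation}\label{hsiung}
\Delta|X|^2=2n\bigl(\langle\H\nu,X\rangle-1\bigr),\qquad\qquad\int_M\langle\H\nu,X\rangle=1 .
\end{equation}
In particular $\|\H\|_2>0$. Our statements are invariant under translations and dilations, so in Sections \ref{prel} to \ref{proof} we assume that $\xb=0$ and $\|\H\|_2=1$. We set
$$W=X-\H\nu,\qquad\qquad\delta=\|W\|_2 .$$
Expanding the square and using \eqref{hsiung}, we find $\delta^2=\|X\|_2^2-1$. Hence
\begin{equation}\label{delta}
(P_{2,\varepsilon})\text{ with }\varepsilon\leqslant1\quad\text{implies}\quad\delta\leqslant\sqrt{3\varepsilon}.
\end{equation}

The centre of mass minimises $x\mapsto\|X-x\|_2$, so $\|X\|_2\leqslant r_M$. The coordinates of $X$ have mean zero, so $\lambda_1^M\|X\|_2^2\leqslant\int_M|dX|^2=n$. Since $\|X\|_2\geqslant1$, these two bounds prove \eqref{ineq}. They also show that each assumption of Theorem \ref{main} implies $(P_{2,\varepsilon})$.

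\section{A concentration estimate}\label{conc}

\begin{lemma}\label{close}
We have $\|\H-1\|_2\leqslant3\delta$ and $\|X-\nu\|_2\leqslant4\delta$.
\end{lemma}

\begin{proof}
Let $s=|X|^2$. The vectors $X$ and $W$ have the same tangential part, so $|\nabla s|\leqslant2|W|$. By \eqref{hsiung}, we have $\Delta s=2n\bigl(s-1-\langle W,X\rangle\bigr)$. We multiply by $\frac{s-1}{s+1}$ and integrate by parts:
$$\int_M\frac{(s-1)^2}{s+1}=\int_M\frac{s-1}{s+1}\langle W,X\rangle+\frac1n\int_M\frac{|\nabla s|^2}{(s+1)^2}.$$
Set $w=|s-1|/\sqrt{s+1}$. Since $|X|\leqslant\sqrt{s+1}$ and $n\geqslant2$, this identity gives
$$\|w\|_2^2\leqslant\delta\|w\|_2+2\delta^2,\qquad\text{that is,}\qquad\|w\|_2\leqslant2\delta .$$
Moreover $\bigl||X|-1\bigr|=|s-1|/(|X|+1)\leqslant w$, and $\bigl|\H-|X|\bigr|\leqslant|W|$ because $\H=|\H\nu|$. We conclude from the pointwise bounds $|\H-1|\leqslant|W|+w$ and $|X-\nu|\leqslant|W|+|\H-1|$.
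\end{proof}

\section{Comparison of the Laplacians}\label{comp}

\begin{lemma}\label{transfer}
Let $F$ and $G$ be smooth functions on $\R^{n+1}$ whose restrictions to $\S^n$ satisfy $\Delta^{\S^n}F=G$. If the operator norms of $DF$, $D^2F$, $D^3F$ and $DG$ are at most $L$ on $\R^{n+1}$, then
$$\|\Delta(F\circ X)-G\circ X\|_2\leqslant13\,nL\delta .$$
\end{lemma}

\begin{proof}
Fix a point of $M$ and an orthonormal basis $(e_i)$ of $\nu^\perp$. At the point $\nu$, the sphere $\S^n$ has unit normal $\nu$, tangent space $\nu^\perp$ and mean curvature $1$. So \eqref{chain}, written for $\S^n$, says that
$$G(\nu)=n\,DF_\nu(\nu)-\sum_{i=1}^nD^2F_\nu(e_i,e_i).$$
Subtracting this from \eqref{chain} for $M$, we get
$$\Delta(F\circ X)-G(\nu)=n(\H-1)DF_X(\nu)+n(DF_X-DF_\nu)(\nu)-\sum_{i=1}^n(D^2F_X-D^2F_\nu)(e_i,e_i).$$
The maps $DF$, $D^2F$ and $G$ are $L$-Lipschitz, hence
$$|\Delta(F\circ X)-G(X)|\leqslant nL|\H-1|+(2n+1)L|X-\nu| .$$
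By Lemma \ref{close}, the right-hand side has $L^2$ norm at most $(11n+4)L\delta\leqslant13\,nL\delta$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quant}}\label{proof}

Let $E_j$ be the eigenspace of $\Delta^{\S^n}$ for $\mu_j$. We use two classical facts about the round sphere.
\begin{itemize}
\item The elements of $E_j$ are restrictions of polynomials of degree $j$, and the restriction of any polynomial of degree at most $d$ lies in $E_0\oplus\cdots\oplus E_d$ \cite[Chapter IV]{SW}.
\item The Sobolev inequality $\|p\|_{C^3(\S^n)}\leqslant C\|(1+\Delta^{\S^n})^{\sigma/2}p\|_2$ holds for $\sigma=\frac n2+4$, because $\sigma>\frac n2+3$ \cite[Chapters 4 and 5]{Ta}.
\end{itemize}
Fix once and for all $\chi\in C_c^\infty((0,\infty))$ with $\chi(1)=1$. We extend each $p\in C^\infty(\S^n)$ to the function $\tilde p\in C_c^\infty(\R^{n+1})$ given by $\tilde p(x)=\chi(|x|)\,p(x/|x|)$ and $\tilde p(0)=0$. Let $k\geqslant1$ and $K=k^{n/2+4}$. Since $1+\mu_{2k}\leqslant Ck^2$, the Sobolev inequality gives
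\begin{equation}\label{sob}
\|\tilde p\|_{C^3(\R^{n+1})}\leqslant C\|p\|_{C^3(\S^n)}\leqslant CK\|p\|_2\qquad\text{for }p\in E_0\oplus\cdots\oplus E_{2k}.
\end{equation}

\begin{lemma}\label{quasi}
There is a constant $C_1=C_1(n)\geqslant1$ such that, for every $f\in E_k$ with $\|f\|_2=1$, the function $\varphi=\tilde f\circ X$ satisfies
$$\|\Delta\varphi-\mu_k\varphi\|_2\leqslant C_1K\delta\,\mu_k\qquad\text{and}\qquad\bigl|\|\varphi\|_2^2-1\bigr|\leqslant C_1K^2\delta .$$
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{transfer} for $F=\tilde f$ and $G=\mu_k\tilde f$, where \eqref{sob} allows $L=CK\mu_k$.

For the second, note that $f^2-1$ has mean zero and is the restriction of a polynomial of degree $2k$. So $f^2-1=\sum_{j=1}^{2k}h_j$ with $h_j\in E_j$. The function $u=\sum_{j=1}^{2k}h_j/\mu_j$ solves $\Delta^{\S^n}u=f^2-1$, and
$$\|u\|_2\leqslant\|f^2-1\|_2\leqslant\|f^2\|_2\leqslant\|f\|_\infty\leqslant CK .$$
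By \eqref{sob}, Lemma \ref{transfer} applies to $F=\tilde u$ and $G=\tilde f^{\,2}-1$ with $L=CK^2$. As $\int_M\Delta(\tilde u\circ X)=0$, we obtain
$$\Bigl|\int_M(\varphi^2-1)\Bigr|\leqslant\|\Delta(\tilde u\circ X)-(\varphi^2-1)\|_2\leqslant CK^2\delta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Take $C_0=2\sqrt3\,C_1$. The assumption $\theta\leqslant1$ forces $\varepsilon\leqslant1$, so \eqref{delta} gives $C_1K\delta\leqslant C_1K^2\delta\leqslant\theta/2$.

Let $V$ be the span of the eigenfunctions of $M$ with eigenvalue in $[(1-\theta)\mu_k,(1+\theta)\mu_k]$, and suppose that $\dim V<m_k=\dim E_k$. The map $f\mapsto\tilde f\circ X$ is linear, so there is $f\in E_k$ with $\|f\|_2=1$ such that $\varphi=\tilde f\circ X$ is orthogonal to $V$. Expanding $\varphi$ in eigenfunctions of $M$ and using Lemma \ref{quasi}, we get
$$\theta\mu_k\|\varphi\|_2\leqslant\|\Delta\varphi-\mu_k\varphi\|_2\leqslant\tfrac12\theta\mu_k .$$
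Thus $\|\varphi\|_2^2\leqslant\frac14$. But Lemma \ref{quasi} also gives $\|\varphi\|_2^2\geqslant1-\frac\theta2\geqslant\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{prel}, $M$ satisfies $(P_{2,\varepsilon})$. Set $\tau=(C_0\sqrt\varepsilon)^{1/(n+9)}$. For $k=0$ the statement only says that $0$ is an eigenvalue. If $1\leqslant k\leqslant1/\tau$, then $\theta=k^{n+8}\tau^{n+9}\leqslant\tau\leqslant1$, and Theorem \ref{quant} applies.
\end{proof}

\section{An example}\label{ex}

We show that $\sqrt\varepsilon$ cannot be replaced by $o(\sqrt\varepsilon)$ in Theorem \ref{quant}, even for $k=1$. Let $h=x_1^2-x_2^2$ on $\S^n$, and for small $t$ let $M_t$ be the hypersurface $X_t(x)=(1+th(x))x$. It is symmetric about the origin, so its centre of mass is $0$. Exchanging $x_1$ and $x_2$ maps $M_t$ to $M_{-t}$. Hence $\|\H\|_2$ and $\|X_t\|_2$ are smooth even functions of $t$, both equal to $1+O(t^2)$. So $M_t$ satisfies $(P_{2,\varepsilon})$ with $\varepsilon=Ct^2$, and $\mu_1^{S_{M_t}}=n+O(t^2)$.

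The induced metric is $(1+2th)g_{\S^n}+O(t^2)$, and $x_1$ has mean zero for it by symmetry. Put $a=\int_{\S^n}hx_1^2=\frac12\int_{\S^n}h^2>0$. The Rayleigh quotient of $x_1$ gives
$$\lambda_1^{M_t}\leqslant\frac{\int_{\S^n}(1+(n-2)th)(1-x_1^2)}{\int_{\S^n}(1+nth)x_1^2}+O(t^2)=n-(n^2-1)(n+2)\,at+O(t^2).$$
On the other hand, $\lambda_{n+2}^{M_t}\to\mu_2=2(n+1)$ as $t\to0$. For small $t>0$ and $\theta\leqslant\frac12$, the interval $[(1-\theta)\mu_1^{S_{M_t}},(1+\theta)\mu_1^{S_{M_t}}]$ therefore lies strictly between $\lambda_0^{M_t}$ and $\lambda_{n+2}^{M_t}$. It can contain $m_1=n+1$ eigenvalues only if it contains $\lambda_1^{M_t}$, and this requires $\theta\geqslant\sqrt\varepsilon/C$.

\begin{thebibliography}{99}

\bibitem{AG} E. Aubry, J.-F. Grosjean, \emph{Spectrum of hypersurfaces with small extrinsic radius or large $\lambda_1$ in Euclidean spaces}, arXiv:1210.5690.

\bibitem{AG2} E. Aubry, J.-F. Grosjean, \emph{Metric shape of hypersurfaces with small extrinsic radius or large $\lambda_1$}, arXiv:1210.5689.

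\bibitem{AGR} E. Aubry, J.-F. Grosjean, J. Roth, \emph{Hypersurfaces with small extrinsic radius or large $\lambda_1$ in Euclidean spaces}, arXiv:1009.2010.

\bibitem{CG} B. Colbois, J.-F. Grosjean, \emph{A pinching theorem for the first eigenvalue of the Laplacian on hypersurfaces of the Euclidean space}, Comment. Math. Helv. 82 (2007), 175--195.

\bibitem{GLM} J.-F. Grosjean, A. Lemenant, R. Mougenot, \emph{Reilly inequality for varifolds}, arXiv:2507.08354.

\bibitem{HK} T. Hasanis, D. Koutroufiotis, \emph{Immersions of bounded mean curvature}, Arch. Math. 33 (1979), 170--171.

\bibitem{KM} K.-K. Kwong, P. Miao, \emph{Monotone quantities involving a weighted $\sigma_k$ integral along inverse curvature flows}, arXiv:1402.0843.

\bibitem{Re} R. C. Reilly, \emph{On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. 52 (1977), 525--533.

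\bibitem{Ro} J. Roth, \emph{Extrinsic radius pinching for hypersurfaces of space forms}, Differential Geom. Appl. 25 (2007), 485--499.

\bibitem{St} C. Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972), 583--602.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Ta} M. E. Taylor, \emph{Partial differential equations I: Basic theory}, Springer, 1996.

\end{thebibliography}

\end{document}
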